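\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{problem}[dfn]{Problem}
\newtheorem{Claim}[dfn]{Claim}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Kt}{K_{2,t}^{(r)}}

\begin{document}

\title{Extremal hypergraphs without $K_{2,t}^{(r)}$ in odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, Mubayi and Verstra\"ete introduced the $r$-uniform hypergraph $\Kt$, whose edges join each of two vertices to each of $t$ disjoint $(r-1)$-sets. Ergemlidze, Jiang and Methuku later asked how its Tur\'an number depends on $t$. The answer is known to be $\Theta_r(tn^{r-1})$ when $r=3$ or $r\ge4$ is even. We settle all remaining uniformities, where the growth turns out not to be linear: for every odd $r\ge5$ and $n$ sufficiently large in terms of $r$ and $t$,
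\[
\ex(n,\Kt)=(1+o_t(1))\sqrt{(r-1)(r-2)t}\,\binom{n}{r-1}.
\]
The upper bound comes from covering common neighborhoods by stars and applying a parity argument to their centers. The lower bound is a random construction built from arithmetic progressions.
\end{abstract}

\section{Introduction}

This paper concerns a hypergraph version of the Tur\'an problem for complete bipartite graphs, due to Mubayi and Verstra\"ete~\cite{MV}. Let $X,Y_1,\dots,Y_t$ be pairwise disjoint sets with $|X|=s$ and $|Y_i|=r-1$. The $r$-uniform hypergraph ($r$-graph) $K_{s,t}^{(r)}$ has the edges $\{x\}\cup Y_i$ for $x\in X$ and $1\le i\le t$. We write $\ex(n,K_{s,t}^{(r)})$ for the largest size of a $K_{s,t}^{(r)}$-free $r$-graph on $n$ vertices. Our subject is the case $s=2$.

This case grew out of a question of Erd\H{o}s~\cite{Er} on $r$-graphs without \emph{generalized $4$-cycles}, that is, without two different pairs of disjoint edges having the same union. One such configuration is $K_{2,2}^{(r)}$. F\"uredi~\cite{Fu} showed that the answer to Erd\H{o}s's question has order $n^{r-1}$ for $r\ge3$, and the constant was lowered in~\cite{MV,PV}. Recently, Huang, Ma and Yang~\cite{HMY} found the exact answer for $r\ge4$ and large $n$, and Zhang~\cite{Zh} proved the conjectured bound for $r=3$.

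For general $t$, Mubayi and Verstra\"ete~\cite{MV} proved that $\ex(n,K_{2,t}^{(3)})<t^4\binom n2$, and gave examples with $\frac{2t-1}{3}\binom n2$ edges for infinitely many $n$. Ergemlidze, Jiang and Methuku~\cite{EJM} reduced the upper bound to $O(t\log t)\,n^2$ and showed that $\ex(n,K_{2,t}^{(4)})=\Omega(tn^3)$. They raised the following problem for arbitrary uniformity.

\begin{problem}[Ergemlidze--Jiang--Methuku]\label{prob}
For fixed $r$ and large $n$, determine the dependence of $\ex(n,\Kt)$ on $t$.
\end{problem}

Brada\v{c}, Gishboliner, Janzer and Sudakov~\cite{BGJS} proved that $\ex(n,\Kt)=O(tn^{r-1})$ for every $r\ge3$, and constructed examples with $\Omega_r(tn^{r-1})$ edges for every even $r\ge4$. So the dependence is linear for $r=3$ and for even $r\ge4$. For odd $r\ge5$ the problem remained open. Here a full star gives the lower bound $\binom{n-1}{r-1}$, and we know of no earlier construction whose coefficient of $n^{r-1}$ tends to infinity with $t$. Parity is known to matter when $s\ge3$: the bound $\ex(n,K_{s,t}^{(r)})=O(n^{r-1/(s-1)})$ is tight for even $r\ge4$ and large $t$~\cite{BGJS}, whereas its exponent can be lowered for $r=3$~\cite{BGJS} and, as Ma and Yang~\cite{MY} proved, for all odd $r$. For $s=2$, the star rules out any such improvement in the exponent.

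\medskip

We solve Problem~\ref{prob} for every odd $r\ge5$. The dependence is a square root, and we also obtain the leading constant as $t\to\infty$.

\begin{thm}\label{thm:main}
Let $r\ge5$ be odd. For every $t\ge2$ and all $n\ge n_0(r,t)$,
\begin{equation}\label{eq:upper}
\ex(n,\Kt)\le\Big(\sqrt{(r-1)(r-2)t}+2\Big)\binom{n}{r-1}.
\end{equation}
Moreover, for every $\epsilon>0$, every $t\ge t_0(r,\epsilon)$ and all $n\ge n_1(r,t,\epsilon)$,
\begin{equation}\label{eq:lower}
\ex(n,\Kt)\ge(1-\epsilon)\sqrt{(r-1)(r-2)t}\,\binom{n}{r-1}.
\end{equation}
\end{thm}

Combining this with~\cite{MV,BGJS}, and using the star for bounded $t$, we obtain a complete answer to Problem~\ref{prob}. For $r\ge3$, $t\ge2$ and $n$ sufficiently large,
\[
\ex(n,\Kt)=
\begin{cases}
\Theta_r(t\,n^{r-1}) & \text{if $r=3$ or $r$ is even},\\[2pt]
\Theta_r(\sqrt t\,n^{r-1}) & \text{if $r\ge5$ is odd}.
\end{cases}
\]

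The upper bound builds on the central idea of Huang, Ma and Yang~\cite{HMY}. They delete few edges so that the common neighborhood of every pair of vertices becomes a star, use the centers of these stars to control $4$-cycles in link graphs, and then force the centers to agree. For general $t$ a pair has up to $t-1$ centers, and they need not agree globally. We show that they still agree inside the neighborhood of each $(r-1)$-set, which is enough when $r$ is odd. A second important source is the paper of Ma and Yang~\cite{MY}, from which we take the notion of roots and the idea of detecting parity through a directed graph that records where the roots lie.

\medskip

Section~\ref{sec:overview} states three key lemmas and outlines their proofs, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:centers} treats local stars and their centers. Section~\ref{sec:codegree} removes large codegrees by means of a parity lemma, which is proved in Section~\ref{sec:parity}. The construction is given in Section~\ref{sec:construction}, and Section~\ref{sec:remarks} lists some open questions.

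\section{Notation, key lemmas, and outline of the proof}\label{sec:overview}

\paragraph{Notation.}
We identify an $r$-graph with its edge set, and abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. Unless stated otherwise, $r$ and $t$ are fixed, $n\to\infty$, and implied constants may depend on $r$ and $t$. Throughout,
\[
L=(r-1)(r-2).
\]

Let $\fF$ be an $r$-graph on $[n]=\{1,\dots,n\}$. The number of edges containing a set $T$ is $d_\fF(T)$. For an $(r-1)$-set $S$, let $N_\fF(S)=\{v\notin S:S+v\in\fF\}$. The \emph{maximum codegree} $\Delta(\fF)$ is the largest value of $d_\fF(S)$ over all $(r-1)$-sets $S$. Clearly,
\begin{equation}\label{eq:degree}
d_\fF(T)\le\Delta(\fF)\,n^{r-1-|T|}\qquad\text{whenever }|T|\le r-1.
\end{equation}
The \emph{common neighborhood} $\CN_\fF(x,y)$ of distinct vertices $x,y$ is the family of $(r-1)$-sets $S$ with $x,y\in N_\fF(S)$. Thus $\fF$ is $\Kt$-free exactly when no common neighborhood has $t$ pairwise disjoint members. In that case we fix a maximal matching in each $\CN_\fF(x,y)$ and denote its vertex set by $\fR(x,y)=\fR(y,x)$. Following~\cite{MY}, we call these vertices the \emph{roots} of $\{x,y\}$. By maximality,
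\begin{equation}\label{eq:roots}
|\fR(x,y)|<rt,\quad\text{and every member of $\CN_\fF(x,y)$ contains a root of $\{x,y\}$.}
\end{equation}

We quote one result on $\Kt$, namely the case $s=2$ of \cite[Theorem~1.1]{BGJS}.

\begin{thm}[Brada\v{c}--Gishboliner--Janzer--Sudakov]\label{thm:BGJS}
There is an absolute constant $C_0$ such that $\ex(n,\Kt)\le C_0tn^{r-1}$ for all $r\ge3$ and $t\ge2$.
\end{thm}

\paragraph{Key lemmas.}
The first lemma says that, in odd uniformity, all large codegrees can be removed at a cost no greater than roughly the size of one star. It is essential that this cost does not grow with $t$.

\begin{lem}\label{lem:codegree}
Fix an odd $r\ge5$ and $t\ge2$. Every $\Kt$-free $r$-graph $\fF$ on $[n]$ has a subgraph $\gG$ with $\Delta(\gG)\le2\log n$ and $|\gG|\ge|\fF|-(1+o(1))\binom n{r-1}$.
\end{lem}

The second lemma gives the local structure when codegrees are small. It holds for both parities.

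\begin{lem}\label{lem:centers}
Fix $r\ge5$ and $t\ge2$, and let $\gG$ be a $\Kt$-free $r$-graph on $[n]$ with $\Delta(\gG)\le2\log n$. Then one can assign to each pair of vertices at most $t-1$ vertices, called its \emph{centers}, and find $\hH\subseteq\gG$ with $|\hH|\ge|\gG|-o(n^{r-1})$, so that the following hold.
\begin{itemize}
\item[(i)] Every $(r-1)$-set $S$ with $d_\hH(S)\ge2$ contains a vertex $c(S)$ which is a center of every pair in $N_\hH(S)$.
\item[(ii)] Let $x,y,z$ be distinct vertices of an edge $e\in\hH$ with $c(e-y)=x$ and $c(e-x)=z$, and put $U=e-x-y$. Then for every $x'\in N_\hH(e-x)\setminus\{x\}$,
\[
N_\hH(U+x)\cap N_\hH(U+x')=\{y\}.
\]
\end{itemize}
\end{lem}

The third lemma provides the construction.

\begin{lem}\label{lem:construction}
Let $r\ge5$ be odd and $\epsilon\in(0,1/4)$. There is an integer $C$ such that the following holds for every sufficiently large $t$ and every prime $p$ that is sufficiently large in terms of $t$. There is a $\Kt$-free $r$-graph on $n=Cp$ vertices with at least $(1-3\epsilon)\sqrt{Lt}\binom n{r-1}$ edges.
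\end{lem}

\paragraph{Outline of the proof.}
Consider an edge $e$ of the $r$-graph $\hH$ in Lemma~\ref{lem:centers}, all of whose $(r-1)$-subsets have degree at least two. The map $v\mapsto c(e-v)$ sends $e$ to itself and has no fixed point. If $r$ is even, it may simply pair up the vertices, as happens in the construction of~\cite{BGJS}. If $r$ is odd, there must be distinct vertices with $y\mapsto x\mapsto z$. Part (ii) then says that $xy$ lies in no $4$-cycle of the link graph of $U$. We count paths of length two in these link graphs, in the spirit of F\"uredi~\cite{Fu}, and charge each path to a center of its two ends. This bounds the \emph{square} of the average codegree by about $Lt$.

To prove Lemma~\ref{lem:centers}, we first make every common neighborhood a union of at most $t-1$ stars. After a further deletion, if $u$ is a center of $\{x,y\}$, then $x$ and $y$ leave few choices for $u$, and $x$ and $u$ leave few choices for $y$. A violation of (i) or (ii) therefore produces an edge in which three vertices leave few choices for a fourth. For $r\ge5$ such edges are negligible. This step fails for $r=3$.

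For Lemma~\ref{lem:codegree}, we lower the maximum codegree one dyadic scale at a time. At each scale we set aside the edges through vertices that are roots of very many pairs. Over all scales together, these edges number at most $(1+o(1))\binom n{r-1}$. The parity lemma shows that the other edges removed at scale $a$ number at most $a^{-\gamma}n^{r-1}$, and these bounds form a geometric series.

The construction realizes the pattern $y\mapsto x\mapsto z\mapsto x$ on three vertices of each edge and pairs up the other $r-3$ vertices. The vertices $y$ and $z$ move along arithmetic progressions whose difference encodes $x$. These progressions are selected at random, with a probability that gives a typical pair of vertices slightly fewer than $t$ centers.

\section{From the key lemmas to the main theorem}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For \eqref{eq:lower} we may assume $\epsilon<1$. Apply Lemma~\ref{lem:construction} with $\epsilon/4$ in place of $\epsilon$, taking the largest prime $p\le n/C$, and add $n-Cp$ isolated vertices. Since $Cp=(1-o(1))n$ by the prime number theorem, the bound follows.

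For \eqref{eq:upper}, let $\fF$ be a $\Kt$-free $r$-graph on $[n]$. Lemmas~\ref{lem:codegree} and~\ref{lem:centers} give $\hH\subseteq\fF$ satisfying (i) and (ii). Writing $|\hH|=\alpha\binom n{r-1}$, we have
\begin{equation}\label{eq:FH}
|\fF|\le(\alpha+1+o(1))\binom n{r-1}.
\end{equation}

We mark one vertex $x_e$ in each $e\in\hH$. If $d_\hH(e-v)=1$ for some $v\in e$, let $x_e$ be such a vertex. Otherwise $v\mapsto c(e-v)$ is a map from $e$ to $e$ without fixed points. As $r$ is odd, it is not an involution. So we can choose distinct $x_e,y_e,z_e\in e$ with $c(e-y_e)=x_e$ and $c(e-x_e)=z_e$. Define
\[
\mathcal P=\{(e,x'):e\in\hH,\ x'\in N_\hH(e-x_e)\setminus\{x_e\}\}.
\]

\begin{Claim}\label{clm:Pupper}
We have $|\mathcal P|\le L(t-1)\binom n{r-1}$.
\end{Claim}
\begin{proof}
If $(e,x')\in\mathcal P$, then $d_\hH(e-x_e)\ge2$, so $y_e$ and $z_e$ are defined. Send $(e,x')$ to
\[
(x_e,\ x',\ z_e,\ e\setminus\{x_e,y_e,z_e\}).
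\]
This tuple determines $U=e-x_e-y_e$, and hence determines $y_e$ by (ii). The map is therefore injective. By (i), $z_e$ is one of the at most $t-1$ centers of $\{x_e,x'\}$. Hence
\[
|\mathcal P|\le n(n-1)(t-1)\binom{n-2}{r-3}=L(t-1)\binom n{r-1}.\qedhere
\]
\end{proof}

\begin{Claim}\label{clm:Plower}
We have $|\mathcal P|\ge\alpha(\alpha-1)\binom n{r-1}$.
\end{Claim}
\begin{proof}
For an $(r-1)$-set $S$, let $k_S$ be the number of $e\in\hH$ with $e-x_e=S$. Then $k_S\le d_\hH(S)$, and the average of $k_S$ is $\alpha$. By convexity,
\[
|\mathcal P|=\sum_Sk_S(d_\hH(S)-1)\ge\sum_Sk_S(k_S-1)\ge\alpha(\alpha-1)\binom n{r-1}.\qedhere
\]
\end{proof}

The two claims give $\alpha(\alpha-1)\le L(t-1)$, so $\alpha\le\frac12+\sqrt{Lt}$. Now \eqref{eq:upper} follows from \eqref{eq:FH}.
\end{proof}

\section{Local stars and their centers}\label{sec:centers}

This section proves Lemma~\ref{lem:centers}. Put $M=2\log n$, so that $\Delta(\gG)\le M$. We define $\hH$ by three deletions and then verify (i) and (ii).

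\subsection{Three deletions}

Call $u$ a \emph{center} of $\{x,y\}$ if $u$ lies in more than $rtMn^{r-4}$ members of $\CN_\gG(x,y)$.

\begin{Claim}
Every pair has at most $t-1$ centers.
\end{Claim}
\begin{proof}
By \eqref{eq:degree}, any two vertices lie together in at most $Mn^{r-4}$ members of $\CN_\gG(x,y)$. Suppose that $u_1,\dots,u_t$ are distinct centers of $\{x,y\}$. For $i=1,\dots,t$ in turn, choose $S_i\in\CN_\gG(x,y)$ which contains $u_i$ and avoids $S_1\cup\dots\cup S_{i-1}\cup\{u_{i+1},\dots,u_t\}$. This is possible because fewer than $rt$ vertices are to be avoided, and $u_i$ is not among them. The sets $S_i$ give a copy of $\Kt$, a contradiction.
\end{proof}

First, delete every edge $S+x$ such that, for some $y$, the set $S$ belongs to $\CN_\gG(x,y)$ and contains no center of $\{x,y\}$. By \eqref{eq:roots}, such an $S$ contains a root of $\{x,y\}$ that is not a center. So at most $n^2\cdot rt\cdot rtMn^{r-4}=o(n^{r-1})$ edges are deleted. This is our analogue of the local starification in~\cite{HMY}.

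Second, call an ordered pair $(x,u)$ \emph{heavy} if $u$ is a center of $\{x,y\}$ for more than $M^2$ vertices $y$. There are at most $tn^2/M^2$ heavy pairs. Delete every edge containing both vertices of a heavy pair. By \eqref{eq:degree}, this removes at most $tn^{r-1}/M=o(n^{r-1})$ edges.

For the third deletion, given a vertex set $A$, let $\langle A\rangle$ consist of
\begin{itemize}
\item the vertices of $A$ and all centers of pairs in $A$, and
\item all $y$ for which there is a non-heavy pair $(x,u)$ in $A$ such that $u$ is a center of $\{x,y\}$.
\end{itemize}
Write $\langle A\rangle_k$ for the result of applying this operation $k$ times. Since $|\langle A\rangle|\le|A|+(t+M^2)|A|^2$, we have $|\langle A\rangle_3|=O(M^{14})$ when $|A|\le3$. Call $e\in\gG$ \emph{degenerate} if there is $A\subseteq e$ with $|A|\le3$ such that $\langle A\rangle_3$ contains a vertex $v\in e\setminus A$. By enlarging $A$ inside $e-v$, we may take $|A|=3$. As $r\ge5$, the bound \eqref{eq:degree} applies to the $4$-set $A+v$. So the number of degenerate edges is at most
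\[
n^3\cdot O(M^{14})\cdot Mn^{r-5}=o(n^{r-1}).
\]
Delete them, and let $\hH$ be what remains. Because of the second deletion,
\begin{equation}\label{eq:rule}
\text{if $x,u\in A$ lie in a common edge of $\hH$ and $u$ is a center of $\{x,y\}$, then $y\in\langle A\rangle$.}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:centers}}

\begin{proof}[\bf Proof of (i)]
Let $d_\hH(S)\ge2$. By the first deletion, for each pair in $N_\hH(S)$ we can select a center of that pair lying in $S$. It suffices to show that any two pairs sharing a vertex receive the same center.

Let $y,y',y''\in N_\hH(S)$ be distinct, and let $u,v,w\in S$ be the centers selected for $\{y,y'\}$, $\{y,y''\}$, $\{y',y''\}$, respectively. Suppose that $u\ne v$.

If $w\notin\{u,v\}$, take $A=\{y,u,v\}$. Then $y',y''\in\langle A\rangle$ by \eqref{eq:rule}, and so $w\in\langle A\rangle_2$. Otherwise we may assume by symmetry that $w=u$, and we take $A=\{y,u\}$. Applying \eqref{eq:rule} with the edge $S+y$ gives $y'\in\langle A\rangle$. Applying it with the edge $S+y'$ gives $y''\in\langle A\rangle_2$. Hence $v\in\langle A\rangle_3$. In both cases $S+y$ is degenerate, a contradiction.
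\end{proof}

\begin{proof}[\bf Proof of (ii)]
Certainly $y\in N_\hH(U+x)\cap N_\hH(U+x')$. Suppose that this set also contains $y'\ne y$, and let $A=\{x,y\}$. By (i), both $x=c(U+x)$ and $v:=c(U+x')$ are centers of $\{y,y'\}$. So $y'\in\langle A\rangle$ by \eqref{eq:rule}, and $v\in\langle A\rangle_2$.

If $v\in U$, then $e$ is degenerate. Otherwise $v=x'$. Since $z=c(e-x)$ is a center of $\{x,x'\}$, we then have $z\in\langle A\rangle_3$, and again $e$ is degenerate. This contradiction proves (ii), and with it Lemma~\ref{lem:centers}.
\end{proof}

\section{Proof of Lemma~\ref{lem:codegree}}\label{sec:codegree}

\subsection{Popular roots and the parity lemma}

Let $\fF$ be a $\Kt$-free $r$-graph on $[n]$, with roots as in \eqref{eq:roots}. For vertices $x,z$ and a real number $a\ge1$, define
\[
w(x,z)=|\{y\ne x:z\in\fR(x,y)\}|
\qquad\text{and}\qquad
Z_a=\Big\{z:\sum_xw(x,z)>a^{2/3}n\Big\}.
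\]
Since $\sum_{x,z}w(x,z)\le rtn^2$, we have
\begin{equation}\label{eq:Za}
|Z_a|\le rt\,a^{-2/3}n.
\end{equation}
The vertices of $Z_a$ play the part of the center of a large star. The next lemma says that, away from them, few edges have a codegree of order $a$.

\begin{lem}[Parity lemma]\label{lem:parity}
For every odd $r\ge5$ and $t\ge2$, there are $\gamma>0$ and $a_0$ such that the following holds for all $a\ge a_0$ and all $\fF$ as above. Suppose that $\dD\subseteq\fF$ satisfies $\Delta(\dD)<2a$, that no edge of $\dD$ meets $Z_a$, and that every edge of $\dD$ contains an $(r-1)$-set $S$ with $d_\dD(S)\ge a$. Then $|\dD|\le a^{-\gamma}n^{r-1}$.
\end{lem}

We postpone its proof to Section~\ref{sec:parity}.

\subsection{Lowering the maximum codegree}

\begin{proof}[\bf Proof of Lemma~\ref{lem:codegree}]
Let $M$ be the power of two with $\log n<M\le2\log n$. Let $a$ run through the powers of two in $[M,n]$ in decreasing order. For the largest such $a$, set $\fF_{2a}=\fF$; then $\Delta(\fF_{2a})<2a$. Given $\fF_{2a}$ with $\Delta(\fF_{2a})<2a$, partition it into three subgraphs:
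\begin{itemize}
\item $\sS_a$ consists of the edges meeting $Z_a$;
\item $\dD_a$ consists of the edges of $\fF_{2a}\setminus\sS_a$ containing an $(r-1)$-set whose degree in $\fF_{2a}\setminus\sS_a$ is at least $a$;
\item $\fF_a$ consists of all other edges.
\end{itemize}
Then $\Delta(\fF_a)<a$, so the process continues. It ends with $\gG:=\fF_M$, and $\Delta(\gG)\le2\log n$.

If an $(r-1)$-set has degree at least $a$ in $\fF_{2a}\setminus\sS_a$, then all the corresponding edges belong to $\dD_a$. Thus Lemma~\ref{lem:parity} applies to each $\dD_a$ once $n$ is large, and
\[
\sum_a|\dD_a|\le\sum_aa^{-\gamma}n^{r-1}=O(M^{-\gamma}n^{r-1})=o(n^{r-1}).
\]

It remains to bound the size of $\sS=\bigcup_a\sS_a$. For each $e\in\sS_a$, choose $z_e\in e\cap Z_a$. Say that two distinct edges $e,e'\in\sS$ \emph{collide} if $e-z_e=e'-z_{e'}$. Then $|\sS|$ is at most $\binom n{r-1}$ plus the number of colliding pairs.

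Fix $a'\le a$, and consider colliding edges $e\in\sS_a$ and $e'\in\sS_{a'}$. They are determined by $z_e$, $z_{e'}$ and $e'$. Moreover, $z_e\ne z_{e'}$, and $e'$ is an edge of $\fF_{2a'}$ containing $z_{e'}$ and a root of $\{z_e,z_{e'}\}$. By \eqref{eq:degree} and \eqref{eq:Za}, the number of these pairs is at most
\[
|Z_a|\,|Z_{a'}|\cdot rt\cdot2a'n^{r-3}=O\big(a^{-2/3}(a')^{1/3}n^{r-1}\big).
\]
Summing over the powers of two with $M\le a'\le a$ gives $O(M^{-1/3}n^{r-1})=o(n^{r-1})$. Hence $|\sS|\le(1+o(1))\binom n{r-1}$, and the lemma follows.
\end{proof}

\section{Proof of the parity lemma}\label{sec:parity}

We pass to an $r$-partite subgraph and form a directed graph on its parts according to where the roots lie. We then show that this directed graph forces a perfect matching of the parts. This scheme is due to Ma and Yang~\cite{MY}. In their setting $s\ge3$, the density pins every codegree to about $n^{1-1/(s-1)}$, and logarithmic losses in $n$ are harmless. Here the scale $a$ is arbitrary, all losses must be measured in terms of $a$, and stars have to be excluded by a separate argument (Claim~\ref{clm:star}).

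Suppose that Lemma~\ref{lem:parity} fails for some $r$ and $t$. Then there is a sequence of instances $(n,a,\fF,\dD)$ satisfying its hypotheses, with $a\to\infty$ and $|\dD|\ge a^{-o(1)}n^{r-1}$. In this section, asymptotic notation refers to this sequence or to a subsequence, and a subgraph means a choice of subgraph in each instance. Roots are always taken in $\fF$. By Theorem~\ref{thm:BGJS}, $|\dD|=O(n^{r-1})$.

\subsection{Thick indices and sparse pairs}

Let $\eE\subseteq\dD$ be $r$-partite with parts $V_1,\dots,V_r$. For $e\in\eE$, let $e_i$ be its vertex in $V_i$, and put $\partial_i\eE=\{e-e_i:e\in\eE\}$. For $i\ne j$, let $m_{ij}(\eE)$ count the ordered pairs $(e,e')$ of distinct edges of $\eE$ such that
\[
e-e_i=e'-e'_i\qquad\text{and}\qquad e_j\in\fR(e_i,e'_i).
\]

\begin{dfn}
The subgraph $\eE$ is \emph{large} if $|\eE|\ge a^{-o(1)}n^{r-1}$. An index $i$ is \emph{thick} in $\eE$ if $|\partial_i\eE|\le a^{-1+o(1)}n^{r-1}$. An ordered pair $(i,j)$ is \emph{sparse} in $\eE$ if $m_{ij}(\eE)=O(a^{1-\eta}n^{r-1})$ for some constant $\eta>0$.
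\end{dfn}

Thickness and sparseness are inherited by subgraphs and by subsequences. If $(i,j)$ is not sparse in $\eE$, then along a subsequence
\begin{equation}\label{eq:dense}
m_{ij}(\eE)\ge\theta an^{r-1}\qquad\text{for some }\theta=a^{-o(1)}.
\end{equation}
The next two claims draw consequences from \eqref{eq:dense}.

\begin{Claim}\label{clm:path}
If \eqref{eq:dense} holds and $k\notin\{i,j\}$, then $\eE$ has a large subgraph in which $k$ is thick and $(k,i)$ is sparse.
\end{Claim}
\begin{proof}
Consider the triples $\tau=(x,x',U)$ in which $x,x'\in V_i$ are distinct, $U$ consists of one vertex from each part other than $V_i$ and $V_k$, and the vertex of $U$ in $V_j$ is a root of $\{x,x'\}$. There are at most $rtn^{r-1}$ such triples. Put
\[
Y_\tau=N_\eE(U+x)\cap N_\eE(U+x')\subseteq V_k.
\]
Then $|Y_\tau|<2a$ and $\sum_\tau|Y_\tau|=m_{ij}(\eE)$. Let $\theta'=\theta/(2rt)$. The triples with $|Y_\tau|<\theta'a$ contribute at most $\theta an^{r-1}/2$ to this sum. So at least $\theta n^{r-1}/4$ triples satisfy $|Y_\tau|\ge\theta'a$.

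Let $b_\tau$ be the number of ordered pairs of distinct $y,y'\in Y_\tau$ with $x\in\fR(y,y')$. To bound $\sum_\tau b_\tau$, choose first the edge $U+x'+y$, then $y'\in N_\eE(U+x')$, and finally $x\in\fR(y,y')$. This gives
\[
\sum_\tau b_\tau\le|\eE|\cdot2a\cdot rt=O(an^{r-1}).
\]
Thus only $O(a^{-1/2}n^{r-1})$ triples have $b_\tau>a^{3/2}$. Call $\tau$ \emph{useful} if $|Y_\tau|\ge\theta'a$ and $b_\tau\le a^{3/2}$. Once $a$ is large, there are at least $\theta n^{r-1}/8$ useful triples.

Fix $x$ and $U$. There are fewer than $4a^2$ pairs $(y,x')$ for which $U+x+y$ and $U+x'+y$ are both edges. So at most $4a/\theta'$ vertices $x'$ make $(x,x',U)$ useful. Let $\mathcal A$ be the family of sets $U+x$ arising from useful triples. Each member of $\mathcal A$ lies in at least $\theta'a$ edges of $\eE$, and no edge contains two members. Hence
\[
\frac{\theta\theta'}{32a}\,n^{r-1}\le|\mathcal A|\le\frac{|\eE|}{\theta'a},
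\qquad\text{so}\qquad|\mathcal A|=a^{-1+o(1)}n^{r-1}.
\]
For each $S\in\mathcal A$, choose one useful triple $\tau(S)=(x,x',U)$ with $U+x=S$, and define
\[
\eE'=\{S+y:S\in\mathcal A,\ y\in Y_{\tau(S)}\}.
\]
This subgraph is large because $|\eE'|\ge\theta'a|\mathcal A|$. The index $k$ is thick because $\partial_k\eE'=\mathcal A$. Finally,
\[
m_{ki}(\eE')=\sum_{S\in\mathcal A}b_{\tau(S)}\le a^{1/2+o(1)}n^{r-1},
\]
so $(k,i)$ is sparse.
\end{proof}

\begin{Claim}\label{clm:star}
If \eqref{eq:dense} holds and $k\notin\{i,j\}$, then $\eE$ has a large subgraph in which $(k,j)$ is sparse.
\end{Claim}
\begin{proof}
Let $\eE'=\{e\in\eE:w(e_i,e_j)>a^{5/6}\}$. An edge $e$ is the first member of at most $\min\{2a,w(e_i,e_j)\}$ of the pairs counted by $m_{ij}(\eE)$. Therefore
\[
\theta an^{r-1}\le2a|\eE'|+a^{5/6}|\eE|,
\]
which shows that $\eE'$ is large.

Now count the pairs $(e,e')$ contributing to $m_{kj}(\eE')$. There are at most $n^2$ choices for $e_k$ and $e_k'$, and then at most $rt$ choices for $e_j$. Since $e_j\notin Z_a$ and $w(e_i,e_j)>a^{5/6}$, there are at most $a^{-1/6}n$ choices for $e_i$. By \eqref{eq:degree}, the vertices $e_i,e_j,e_k$ lie together in at most $2an^{r-4}$ edges. Thus $m_{kj}(\eE')\le2rt\,a^{5/6}n^{r-1}$.
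\end{proof}

\subsection{Completion of the proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:parity}]
In each $e\in\dD$, choose an $(r-1)$-set $S_e$ with $d_\dD(S_e)\ge a$. At most $r|\dD|/a$ different sets are chosen. Assign the vertices independently and uniformly to $V_1,\dots,V_r$, and keep $e$ if it meets every part and the vertex of $e\setminus S_e$ lies in $V_1$. Each edge is kept with probability $(r-1)!/r^r$. So $\dD$ has a large $r$-partite subgraph $\eE_0$ in which the index $1$ is thick.

Among all large subgraphs of $\eE_0$, along all subsequences, choose $\eE$ to maximize the total number of thick indices and sparse pairs. This number is at most $r^2$, so the maximum is attained. Since both properties are inherited, any index that is thick, or pair that is sparse, in a large subgraph of $\eE$ along a further subsequence is already so in $\eE$.

Write $i\to j$ if $(i,j)$ is not sparse in $\eE$. We have two properties.
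\begin{itemize}
\item[(P1)] If $i$ is thick, then $i\to j$ for some $j\ne i$.
\item[(P2)] If $i\to j$ and $k\notin\{i,j\}$, then $k$ is thick, and neither $k\to i$ nor $k\to j$.
\end{itemize}
For (P1), note that \eqref{eq:roots} and the Cauchy--Schwarz inequality give
\[
\sum_{j\ne i}m_{ij}(\eE)\ge\sum_{S\in\partial_i\eE}d_\eE(S)(d_\eE(S)-1)\ge\frac{|\eE|^2}{|\partial_i\eE|}-|\eE|\ge a^{1-o(1)}n^{r-1}.
\]
Property (P2) follows from Claims~\ref{clm:path} and~\ref{clm:star} and the choice of $\eE$.

Since $1$ is thick, we have $1\to j$ for some $j$. By (P2), every index other than $j$ is thick. Take $k\notin\{1,j\}$. By (P1) and (P2), $k\to\ell$ for some $\ell\notin\{1,j\}$. Applying (P2) to $k\to\ell$ shows that $j$ is thick as well.

By (P1), we can now choose for every $i\in[r]$ an index $\pi(i)\ne i$ with $i\to\pi(i)$. If $\pi(\pi(i))\ne i$, then (P2), applied to $\pi(i)\to\pi(\pi(i))$ with $k=i$, contradicts $i\to\pi(i)$. So $\pi$ is an involution of $[r]$ without fixed points. This is impossible because $r$ is odd.
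\end{proof}

\section{The construction}\label{sec:construction}

This section proves Lemma~\ref{lem:construction}. Every edge will have the form $\{x,y,z\}\cup T$ with $|T|=r-3$. We split $T$ into pairs and combine the pairs through a sum, which is a variant of the device used for even uniformity in~\cite{BGJS}. The new part is the structure on $x,y,z$.

Choose $C$ large in terms of $r$ and $\epsilon$, then $t$ large, and then the prime $p$ large. In this section, implied constants depend only on $r$, $\epsilon$ and $C$. Put $n=Cp$ and
\[
a=\lceil t^{0.6}\rceil,\quad b=\lceil t^{0.8}\rceil,\quad h=\lfloor C/L\rfloor+r,\quad
\mu=(1-\epsilon)t,\quad q=\sqrt{\mu C/h},\quad\rho=\frac q{a^2n}.
\]
Since $C$ is large, $(1-\epsilon)\sqrt{Lt}\le q\le\sqrt{Lt}$.

The vertex set is $[C]\times\mathbb F_p$. A vertex $v=(i,\xi)$ has \emph{class} $\kappa(v)=i$ and \emph{value} $\bar v=\xi$. A set of vertices is \emph{rainbow} if its members have distinct classes.

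\subsection{Roles and shifts}

We first decide which vertices of a rainbow $(r-1)$-set may act as $y$ and $z$. Fix a bijection between the residues modulo $L$ and the $L$ ordered pairs of distinct elements of $[r-1]$. Given a set $P=\{i_1<\dots<i_{r-1}\}\subseteq[C]$, let $(k,k')$ be the pair corresponding to $i_1+\dots+i_{r-1}$. We declare the triple $(i_k,i_{k'},P\setminus\{i_k,i_{k'}\})$ \emph{admissible}. Thus
\begin{equation}\label{eq:unique}
\text{each rainbow $(r-1)$-set is uniquely $\{y,z\}\cup T$ with $(\kappa(y),\kappa(z),\kappa(T))$ admissible.}
\end{equation}

For fixed $j$ and $J$, at most $h$ indices $i$ make $(i,j,J)$ admissible. Indeed, $J+j$ cuts $[C]$ into at most $r-1$ intervals. While $i$ stays in one of them, the ranks of $i$ and $j$ in $J+i+j$ do not change, so $i$ is confined to one residue class modulo $L$. We can therefore assign to each admissible triple a number $\lambda(i,j,J)\in[h]$ which, for fixed $j$ and $J$, is injective in $i$.

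Next, let $T$ be a rainbow $(r-3)$-set, and list its values as $\xi_1,\dots,\xi_{r-3}$ in increasing order of class. As $r-3$ is even, we may define $Q(T)\in\{0,\dots,p-1\}$ by
\[
Q(T)\equiv\xi_1\xi_2+\xi_3\xi_4+\dots+\xi_{r-4}\xi_{r-3}\pmod p.
\]
The \emph{label} of $T$ is $(\kappa(T),\lfloor Q(T)/b\rfloor)$. Number the labels by distinct elements of
\[
I=\{0,1,\dots,C^{r-3}\lceil p/b\rceil-1\}\subseteq\mathbb F_p,
\]
and let $\sigma(T)\in I$ be the number of the label of $T$. Note that $a|I|=O(t^{-0.2}p)$.

Call a vertex $x$ \emph{good} if the translates $k\bar x+I$, for $0\le k<a$, are pairwise disjoint. A good vertex has nonzero value. If $x$ is not good, then $k\bar x\in I-I$ for some $0<k<a$. So each class has at most $2a|I|$ vertices that are not good.

\subsection{Random blocks}

A \emph{block} is a tuple $\beta=(x,\ell,j,A,B)$, where $x$ is a good vertex, $\ell\in[h]$, $j\in[C]$, and $A,B\subseteq\mathbb F_p$ are $a$-term arithmetic progressions with difference $\bar x$. We call $x$ its \emph{apex}. Each good vertex is the apex of $hCp^2$ blocks.

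\begin{dfn}
A \emph{flag} is a tuple $(\beta;y,z,T)$, where $\beta=(x,\ell,j,A,B)$ is a block, such that
\begin{itemize}
\item[(F1)] $e=\{x,y,z\}\cup T$ is a rainbow $r$-set, $(\kappa(y),\kappa(z),\kappa(T))$ is admissible, $\lambda(\kappa(y),\kappa(z),\kappa(T))=\ell$, and $\kappa(z)=j$;
\item[(F2)] $\bar y\in A+\sigma(T)$ and $\bar z\in B$;
\item[(F3)] no vertex of $T$ has its value in $A+I$.
\end{itemize}
Here $A+\sigma(T)$ and $A+I$ are sums in $\mathbb F_p$. We call $e$ the \emph{edge} of the flag.
\end{dfn}

Select every block independently with probability $\rho$. A flag is \emph{present} if its block is selected.

\begin{Claim}\label{clm:present}
The expected number of present flags is at least $(1-2\epsilon)\sqrt{Lt}\binom n{r-1}$.
\end{Claim}
\begin{proof}
Choose an admissible triple of classes, which determines $\ell$ and $j$, and then the values of $z$ and $T$. Next choose a good vertex $x$ in an unused class, and one of the $a$ progressions $B$ containing $\bar z$. Condition (F3) excludes at most $ra|I|$ of the $p$ progressions $A$. Finally, there are $a$ choices for $y$. So the expectation is at least
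\[
\rho\binom C{r-1}p^{r-2}(C-r+1)(p-2a|I|)\,a\,(p-ra|I|)\,a
=\big(1-O(t^{-0.2})\big)\,q\,\frac{C-r+1}C\binom C{r-1}p^{r-1}.
\]
For large $C$ and $t$, this is at least $(1-\epsilon)q\binom n{r-1}$.
\end{proof}

Two blocks $(x,\ell,j,A,B)$ and $(x',\ell',j',A',B')$ with $x\ne x'$ \emph{cross} if $\ell=\ell'$, $j=j'$, $A\cap A'\ne\emptyset$ and $B\cap B'\ne\emptyset$. For distinct good vertices $x,x'$, let $X(x,x')$ be the number of crossing pairs of selected blocks with apexes $x$ and $x'$. Call $\{x,x'\}$ \emph{resonant} if $k\bar x=k'\bar x'$ for some integers $0<|k|,|k'|<a$. Call it \emph{overloaded} if it is resonant or $X(x,x')>(1-\epsilon/2)t$.

A present flag $(\beta;y,z,T)$ with apex $x$ and edge $e$ is \emph{spoiled} if some selected block $\beta'=(x',\ell',j',A',B')$ other than $\beta$ satisfies one of the following:
\begin{itemize}
\item[(S1)] $e$ contains $x'$ and a vertex of $\{j'\}\times B'$;
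\item[(S2)] $e$ contains $\{x',y'\}\cup T'$ for some flag $(\beta';y',z',T')$;
\item[(S3)] $x'\ne x$, the tuple $(\beta';y,z,T)$ is a flag, and $\{x,x'\}$ is overloaded.
\end{itemize}

\begin{Claim}\label{clm:spoiled}
Given that a flag is present, it is spoiled with probability $O(t^{-0.1})$.
\end{Claim}
\begin{proof}
At most $r^2hap$ blocks satisfy (S1): after choosing the two vertices of $e$, there are $a$ choices for $B'$, $h$ for $\ell'$ and $p$ for $A'$. At most $r^3hCap$ blocks satisfy (S2), since $x',y',T'$ leave only $a$ choices for $A'$ by (F2). So the probability that (S1) or (S2) occurs is $O(ap\rho)=O(q/a)=O(t^{-0.1})$.

For (S3), each $x'$ is the apex of at most $a^2$ blocks $\beta'$ such that $(\beta';y,z,T)$ is a flag. At most $4a^2C$ vertices $x'$ are resonant with $x$. Fix such a block $\beta'$ whose apex $x'\ne x$ is not resonant with $x$, and condition on $\beta$ and $\beta'$ being selected.

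A block with one of the apexes $x,x'$ crosses at most $a^4$ blocks with the other. Let $X_0$ count the pairs in $X(x,x')$ that involve neither $\beta$ nor $\beta'$. This variable is unaffected by the conditioning, and for large $p$,
\[
\mathbb E X_0\le hCp^2a^4\rho^2=\mu,
\qquad
\operatorname{Var}X_0\le\mu+2hCp^2a^8\rho^3=\mu(1+2a^4\rho)\le2\mu.
\]
Also, $X(x,x')\le X_0+1$ except with probability at most $2a^4\rho$. By Chebyshev's inequality, $\{x,x'\}$ is overloaded with conditional probability at most
\[
2a^4\rho+\frac{2\mu}{(\epsilon t/2-1)^2}=O(1/t).
\]
Summing over $\beta'$, we see that (S3) has probability at most $4a^4C\rho+na^2\rho\cdot O(1/t)=O(t^{-1/2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:construction}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:construction}]
Let $\hH$ consist of the edges of all present flags that are not spoiled. Two such flags with the same edge have the same block by (S1), and are then equal by \eqref{eq:unique}. By Claims~\ref{clm:present} and~\ref{clm:spoiled}, we can fix an outcome with $|\hH|\ge(1-3\epsilon)\sqrt{Lt}\binom n{r-1}$.

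Fix distinct vertices $v,v'$. We show that fewer than $t$ vertices meet all members of $\CN_\hH(v,v')$, which implies that $\hH$ is $\Kt$-free. Define three vertex sets.
\begin{itemize}
\item If $v,v'$ are good and $\{v,v'\}$ is not overloaded, let $R_1$ be the union of the sets $\{j\}\times(B\cap B')$ over all crossing pairs of selected blocks $(v,\ell,j,A,B)$ and $(v',\ell,j,A',B')$. Otherwise let $R_1=\emptyset$.
\item Let $R_2$ be the set of $u$ with $k\bar u=\bar v-\bar v'$ for some integer $0<|k|<a$.
\item If $\bar v\ne\bar v'$, let $R_3$ be the set of $u$ with $(\bar v-\bar v')\bar u=k$ for some integer $|k|<b$. Otherwise let $R_3=\emptyset$.
\end{itemize}
For a pair that is not resonant, $|B\cap B'|\le1$. Hence, as $t$ is large,
\[
|R_1\cup R_2\cup R_3|\le(1-\epsilon/2)t+2aC+2bC<t.
\]

Let $S\in\CN_\hH(v,v')$. Let $e=S+v$ and $e'=S+v'$ be the edges of the unspoiled present flags $(\beta;y,z,T)$ and $(\beta';y',z',T')$, with apexes $x$ and $x'$. Write $\beta=(x,\ell,j,A,B)$. There are four cases. In the last three we have $x=x'$, and so $x\in e\cap e'=S$.

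\emph{Case 1: $\beta\ne\beta'$.} If $v'\notin\{x',z'\}$, then $x',z'\in S\subseteq e$, and the first flag is spoiled by (S1). If $v'=z'$, it is spoiled by (S2). So $v'=x'$, and symmetrically $v=x$. By \eqref{eq:unique}, $(y,z,T)=(y',z',T')$. Now (S3) shows that $\{v,v'\}$ is not overloaded. By (F1) and (F2), the blocks $\beta,\beta'$ cross and $z\in S\cap R_1$.

\emph{Case 2: $\beta=\beta'$ and $z\ne z'$.} Both $z$ and $z'$ have class $j$, and both edges are rainbow, so $v=z$ and $v'=z'$. Their values are distinct elements of $B$. Thus $x\in S\cap R_2$.

\emph{Case 3: $\beta=\beta'$, $z=z'$ and $y\ne y'$.} Since $\bar y\in A+I$, condition (F3) gives $y\notin T'$, and so $y\notin e'$. Hence $v=y$, and similarly $v'=y'$. It follows that $T=T'$. By the injectivity of $\lambda$, the vertices $y,y'$ have the same class. So their values are distinct elements of $A+\sigma(T)$, and again $x\in S\cap R_2$.

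\emph{Case 4: $\beta=\beta'$, $z=z'$ and $y=y'$.} Since $x$ is good, the translates of $A$ by distinct elements of $I$ are disjoint. So (F2) forces $\sigma(T)=\sigma(T')$, that is, $T$ and $T'$ have the same label. In particular, $v\in T$ and $v'\in T'$ have the same class and hence different values. Let $u\in T\cap T'$ be the vertex whose value multiplies $\bar v$ in $Q(T)$. Then
\[
Q(T)-Q(T')\equiv(\bar v-\bar v')\bar u\pmod p
\qquad\text{and}\qquad|Q(T)-Q(T')|<b,
\]
so $u\in S\cap R_3$.

In every case $S$ meets $R_1\cup R_2\cup R_3$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Two questions are left open by Theorem~\ref{thm:main}.

The first is about constants. For odd $r\ge5$ we have found the coefficient of $\binom n{r-1}$ only asymptotically in $t$. The full star is far from extremal once $t$ is large, and it would be interesting to know the least $t$ for which it stops being asymptotically extremal. For $r=3$ and for even $r\ge4$, our argument does not give the constant in front of $t$.

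The second is about the range of $t$. We take $n$ large in terms of $t$, and some such condition is necessary: if $t=n$, the complete $r$-graph is $\Kt$-free and has far more than $\sqrt t\,n^{r-1}$ edges. For odd $r\ge5$, how fast may $t$ grow with $n$ before $\ex(n,\Kt)$ ceases to have order $\sqrt t\,n^{r-1}$?

\end{document}
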